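# Spectral data of Jacobi matrices with power asymptotics: a strong Szegő theorem in the limit circle case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Jacobi matrices whose parameters are close to smooth sequences $a_n\sim x_0n^\beta$ and $b_n=(y_*+o(1))n^\beta$, where $\beta>1$ and $|y_*|<2x_0$. Closeness means that the relative deviations are square summable with weight $n$. These matrices are in the limit circle case, and we determine exactly which measures occur as their spectral measures. The deviation of the eigenvalues from the Bohr–Sommerfeld rule and the logarithm of the scaled norming constants are two free parameters, each ranging over the Sobolev space $H^{1/2}(\mathbb Z)$. In particular, we characterise the spectra and obtain the optimal remainder $o(\sqrt{\log r})$ for the counting function.

## 1 Introduction

Let $J$ be the semi-infinite Jacobi matrix with real diagonal $(q_n)_{n\ge0}$ and positive off-diagonal $(\rho_n)_{n\ge 0}$. Its minimal operator in $\ell^2$ is either selfadjoint (limit point case) or has defect index $(1,1)$ (limit circle case, lcc). In the lcc the associated moment problem is indeterminate, and each selfadjoint extension in $\ell^2$ has a discrete spectral measure. These measures are the *N-extremal* solutions of the moment problem, that is, the solutions for which the polynomials are dense in $L^2$; see [1]. Any one of them determines $J$.

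Most results linking these measures to the parameters concern the density of the spectrum. Berg and Szwarc [3] found its convergence exponent under Berezanskiĭ's conditions. Pruckner [13] treated
$$\rho_n=n^{\beta_1}\Big(x_0+\frac{x_1}n+O(n^{-1-\epsilon})\Big),\qquad q_n=n^{\beta_2}\Big(y_0+\frac{y_1}n+O(n^{-1-\epsilon})\Big).\tag{1}$$
For $\beta_1>1$ and $\lim|q_n|/\rho_n<2$ he proved that the exponent is $1/\beta_1$, and he bounded the upper density from both sides. Reiffenstein [14] completed the computation of the exponent when the limit equals $2$. Order and type for polynomial birth and death rates were found in [16, 4, 5], and the selfadjoint extensions are studied in [19]. For general canonical systems, Langer, Reiffenstein and Woracek [12] determine a Stieltjes transform of the counting function up to universal factors; see also the survey [15]. In the inverse direction, N-extremal measures and pairs of spectra of arbitrary lcc matrices are described in [6, 18], but without information on the size of the parameters.

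In other settings one has exact correspondences between a class of parameters and a class of measures. The model is the strong Szegő theorem of Golinskii and Ibragimov [9]: Verblunsky coefficients satisfy $\sum n|\alpha_n|^2<\infty$ if and only if the measure has a density whose logarithm lies in $H^{1/2}$. Ryckman [17] proved an analogue for bounded Jacobi matrices, and [7] characterises the spectral data of perturbed harmonic oscillators. No published theorem of this kind seems to exist for indeterminate moment problems. We prove one here.

Fix $\beta>1$ and $|y_*|<2x_0$. Let $a,b\in C^\infty[-1,\infty)$, with $a$ positive and increasing, and assume that for some $\epsilon>0$ and all $j\geq0$
$$a(t)=t^\beta(x_0+r_1(t)),\qquad b(t)=t^\beta(y_*+r_2(t)),\qquad r_i^{(j)}(t)=O(t^{-\epsilon-j})\quad(t\to\infty).$$
Put $a_n=a(n+\frac12)$ and $b_n=b(n)$. Let $\mathcal J$ be the set of Jacobi matrices with
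$$\sum_{n\ge1} n\,\frac{(\rho_n-a_n)^2+(q_n-b_n)^2}{n^{2\beta}}<\infty .$$
Define
$$\theta(t,x)=\arccos\frac{x-b(t)}{2a(t)},\qquad \nu(x)=\frac1\pi\int_{-1/2}^\infty\big(\theta(t,0)-\theta(t,x)\big)\,dt,$$
where $\arccos$ is continued by the constants $0$ and $\pi$ outside $[-1,1]$. Finally, $H^{1/2}$ denotes the space of real sequences $(u_k)_{k\in\mathbb Z}$ with
$$[u]^2:=\sum_{j\ne k}\frac{(u_j-u_k)^2}{(j-k)^2}<\infty .$$

**Theorem 1.** *Every $J\in\mathcal J$ is in the lcc. For a probability measure $\mu$ on $\mathbb R$ the following are equivalent.*

*(i) $\mu$ is an N-extremal measure of some $J\in\mathcal J$.*

*(ii) $\mu=\sum_{k\in\mathbb Z}w_k\delta_{\lambda_k}$ with $w_k>0$ and $\lambda_k<\lambda_{k+1}$, and both sequences*
$$\nu(\lambda_k)-k\qquad\text{and}\qquad \log\big((\lambda_{k+1}-\lambda_k)\,w_k\,B'(\lambda_k)^2\big)$$
*belong to $H^{1/2}$. Here $B$ is the canonical product of genus zero with zeros $\lambda_k$.*

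*Moreover, any numbers $\lambda_k,w_k$ with the properties in (ii) satisfy $\sum w_k<\infty$. Thus the second sequence can be prescribed freely, up to an additive constant.*

For a selfadjoint extension, let $n^+(r)$ and $n^-(r)$ be the numbers of eigenvalues in $[0,r]$ and $[-r,0)$.

**Theorem 2.** *A strictly increasing sequence $(\lambda_k)_{k\in\mathbb Z}$ is the spectrum of a selfadjoint extension of some $J\in\mathcal J$ if and only if $(\nu(\lambda_k)-k)\in H^{1/2}$. For all these spectra*
$$n^\pm(r)=\pm\nu(\pm r)+o\big(\sqrt{\log r}\big),\qquad \lim_{r\to\infty}\frac{n^+(r)+n^-(r)}{r^{1/\beta}}=\frac1\pi\int_0^\pi\frac{d\theta}{|y_*+2x_0\cos\theta|^{1/\beta}} .$$
*There is no function $\gamma(r)\to0$ such that the remainder is $O(\gamma(r)\sqrt{\log r})$ for all $J\in\mathcal J$.*

*Remark 1.* Every matrix (1) with $\beta_1>1$ and $\lim|q_n|/\rho_n<2$ is covered: use the two leading terms to define $a$ and $b$. The remainders in (1) may be replaced by any sequences which are square summable with weight $n$; these need not be summable. The case $\lim|q_n|/\rho_n=2$ is not treated here.

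*Remark 2.* For $a_n=(n+1)^\beta$ and $b_n=0$ one has $\nu(x)=c\operatorname{sgn}(x)|x|^{1/\beta}$ for large $|x|$, where $c=\frac1\pi\int_0^{\pi/2}(2\cos\theta)^{-1/\beta}d\theta$.

As in the work of Killip and Simon [10], the proof rests on one nonnegative functional which can be evaluated on both sides of the correspondence. Ours is the defect in Berezin's inequality [2] for the Gram operator of the polynomials; a functional of similar shape appears in [8]. Step 3 shows that it is comparable to the squared $H^{1/2}$-norm of small spectral data. Steps 4–6 compare it with the squared norm of a small perturbation of the parameters, using relative Prüfer variables in the spirit of [11]. A continuity argument and finite changes of the data then give Theorem 1.

## 2 Proof of Theorem 1

Write
$$\rho_{n-1}=a_{n-1}e^{\varepsilon_n},\quad q_n=b_n+2a_{n-1}\tilde\varepsilon_n,\quad e_n=|\varepsilon_n|+|\tilde\varepsilon_n|,\quad X^2=\sum_{n\ge0}(n+1)(\varepsilon_n^2+\tilde\varepsilon_n^2),$$
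with $\varepsilon_0=0$, and let $\varepsilon$ stand for the pair of sequences. Then $J\in\mathcal J$ means $X<\infty$. A superscript $0$ refers to the *model* $\varepsilon=0$. The matrix $J^{(n)}$ is obtained by setting $\varepsilon_k=\tilde\varepsilon_k=0$ for $k>n$. The orthonormal polynomials are $P_n$, and
$$K(x)=\sum_nP_n(x)^2,\qquad W(u,v)=a_n(u_{n+1}v_n-u_nv_{n+1}).$$
Implied constants depend only on $a$ and $b$ unless indicated.

We need some facts on $H^{1/2}$. Let $\hat u(\omega)$ be the Fourier series of $u_{k+1}-u_k$, divided by $e^{i\omega}-1$. Then $[u]^2\asymp\int_{-\pi}^\pi|\omega||\hat u|^2$. Hence $\ell^2\subset H^{1/2}$, finitely supported sequences are dense for the norm $|u_0|+[u]$, and
$$|u_j-u_k|\lesssim[u]\sqrt{\log(2+|j-k|)}.\tag2$$
The Hausdorff–Young inequality on dyadic frequency intervals gives $\sum|u_j-u_k|^p(j-k)^{-2}\le(Cp[u])^p$ for $p\ge2$. Therefore, for small $[u]$,
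$$\sum_{j\ne k}|u_j-u_k|^3e^{3|u_j-u_k|}(j-k)^{-2}\lesssim[u]^3.\tag3$$
Finally, $[u]^2$ is comparable to the part of its defining sum where $\frac14\le\frac{1+|j|}{1+|k|}\le4$. To see this, compare $u$ with its means over the sets $2^r\le1+|j|<2^{r+1}$.

### Step 1: Solutions of the difference equation

Put $\vartheta=\sin\theta$ and $\Delta=4a^2-(x-b)^2$. Integrating only where $\Delta>0$, let
$$\tau(t,x)=\int_{-1/2}^t\Delta^{-1/2},\qquad T(x)=\tau(\infty,x)=\pi\nu'(x).$$
For large $|x|$, the function $\Delta(\cdot,x)$ has exactly one zero $N=N(x)\asymp|x|^{1/\beta}$, and this zero is simple. We have $\vartheta^2\asymp(t-N)/t$ for $t>N$, as well as $T\asymp N/|x|$ and $T^{(r)}=O(T|x|^{-r})$. Put $h=N^{-1/3}$. Near and below $N$ we argue for $x>0$. For $x<0$, multiply solutions by $(-1)^n$ and replace $\theta$ by $\pi-\theta$.

*The oscillatory zone.* Let $\Theta_n(x)$ be the value at $n$ of a primitive of $\theta(\cdot,x)$, normalised by $\Theta_n(x)-\Theta_n(0)\to0$. By Taylor expansion, $(a(n)\vartheta)^{-1/2}e^{-i\Theta_n}$ solves the model recurrence up to its own modulus times $O(a_n(n\vartheta^2)^{-2})$. Variation of constants yields an exact solution $f$ with $W(\bar f,f)=2i$ and
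$$f_n=\frac{e^{-i\Theta_n}}{\sqrt{a(n)\vartheta}}\Big(1+O\Big(\frac1{n\vartheta^3}\Big)\Big),\qquad \frac{f_{n+1}}{f_n}=e^{-i\theta}+O\Big(\frac1{n\vartheta^2}\Big).\tag4$$
This holds for $n\ge N+C_0/h$ with a large constant $C_0$, and for all large $n$ if $x$ is bounded. Where $\vartheta$ is bounded below, we may also solve the next transport equation. This shows that the factor $1+O(\cdot)$ is, up to $O(n^{-2})$, a function whose $r$-th derivative in $x$ is $O(a_n^{-r})$.

Since $f(0)\in\ell^2$, the $f_n$ extend to entire functions with $f_n(z)/f_n(0)\to1$. Let
$$E=W(P^0,f),\qquad E_n=a_n(e^{\varepsilon_{n+1}}P_{n+1}f_n-P_nf_{n+1}).$$
Thus $E_n$ is the analogue of $E$ for $J^{(n)}$, and $P_n=\operatorname{Im}(E_n\bar f_n)$ on $\mathbb R$. With $u_k=\operatorname{Im}(E_{n-1}\bar f_k)$, the recurrence gives
$$E_n=a_{n-1}\big(e^{-\varepsilon_n}u_nf_{n-1}-e^{\varepsilon_n}u_{n-1}f_n-2\tilde\varepsilon_ne^{-\varepsilon_n}u_nf_n\big).$$
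By (4),
$$E_n=(1+ip_n)E_{n-1}-is_n\bar E_{n-1}+O\Big(\frac{e_n^2}\vartheta+\frac{e_n}{n\vartheta^4}\Big)|E_{n-1}|,\tag5$$
$$p_n=\frac{\varepsilon_n\cos\theta+\tilde\varepsilon_n}\vartheta,\qquad s_n=\frac{\varepsilon_ne^{i\theta}+\tilde\varepsilon_n}\vartheta e^{-2i\Theta_n}.$$
This applies to every real solution, and $\sum_{k\le n}e_k\lesssim X\sqrt{\log(n+2)}$. Hence all $J\in\mathcal J$ are in the lcc, and $P_n(x)^2\le n^{-\beta+o(1)}$ uniformly for bounded $X$ and $x$.

The boundary condition $W(u,f(0))\to0$ defines an extension of $J^{(n)}$ with numerical range in the closed lower half-plane. Its resolvent satisfies $\|R^{(n)}(z)\|\le1/\operatorname{Im}z$ in $\mathbb C^+$, and $E_n$ has no zeros in $\overline{\mathbb C^+}$. The Green function and Jost–Pais formulas read
$$\operatorname{Im}R^{(n)}_{kl}(x)=\frac{P_kP_l}{|E_n|^2}\quad(k,l\le n),\qquad \frac{E_n}E=e^{-\sum_{k\le n}\varepsilon_k}\det\big(I+(J^{(n)}-J^0)R^0\big).\tag6$$
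Write $E=|E|e^{-i\varphi}$ on $\mathbb R$. The Christoffel–Darboux formula gives $K^0=|E|^2\varphi'$. The N-extremal measures of the model have the masses $1/K^0$ on the sets $\{\varphi\in\alpha+\pi\mathbb Z\}$. Their average $d\varphi/(\pi K^0)$ solves the same moment problem.

*Below and near the turning point.* Let $n_-=\lfloor N-1/h\rfloor$ and $r_n=P^0_{n+1}/P^0_n$. For $n\le n_-$ we have $x-b_n-a_n-a_{n-1}\gtrsim h^2a(N)$ and $a_nr_n=x-b_n-a_{n-1}/r_{n-1}$. Induction gives
$$r_n\ge1+ch,\qquad r_n\gtrsim a(N)/a_n\qquad(n\le n_-).\tag7$$
In the *Airy zone* $n-N=O(1/h)$ we use the coordinates $(u_n,(u_{n+1}-u_n)/h)$. There the transfer matrices of the model are $I+O(h)$, and the perturbation adds $O(e_n/h)$. At its right end, (4) shows that this vector has squared length $\asymp|W(u,f)|^2/(a_nh)$.

**Lemma 1.** *As $|x|\to\infty$,*
$$\varphi'=T(1+O(N^{-2})),\quad \varphi''=O(T^2/N),\quad\varphi'''=O(T^3/N),\quad\varphi=\pi\nu+\mathrm{const}+O(1/N),$$
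*with the same constant at both ends.*

*Proof.* The function $p=2\tau/\sqrt\Delta$ continues smoothly across $N$ to $[N/2,\infty)$. It solves $\frac12\Delta p'+\frac14\Delta'p=1$, and $p^{(r)}=O(T/(at^r))$. Put $\tilde p=(x-b)p-\frac18((x-b)p)''$, $u=P^0(x)$, and
$$Q_n=a_n^2\big(p(n)u_{n+1}^2+p(n+1)u_n^2\big)-\tilde p(n+\tfrac12)a_nu_nu_{n+1}.$$
For $c_n=a_nu_nu_{n+1}$, the recurrence gives
$$c_n+c_{n-1}=(x-b_n)u_n^2,\qquad a_n^2u_{n+1}^2-a_{n-1}^2u_{n-1}^2=(x-b_n)(c_n-c_{n-1}).$$
Expanding at $t=n$, we find that the second order terms cancel:
$$Q_n-Q_{n-1}=u_n^2+O(Ta_nn^{-3})(u_{n-1}^2+u_n^2+u_{n+1}^2).$$
By (4), $Q_n\to T|E|^2$. By (7), the indices $n\le N/2+2$ carry an exponentially small fraction of $K^0$. Summation proves the first claim.

By M. Riesz's theorem $E$ has exponential type zero, so $\varphi'$ is the sum of the Poisson kernels of its zeros. The first claim forces these zeros to have distance $\gtrsim1/T(x)$ from $x$. Thus $\varphi^{(5)}=O(T^5)$, and the Landau–Kolmogorov inequality for $\varphi'-T$ gives the next two claims.

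It remains to compare the constants of integration. Let $\psi_n=\arg(E\bar f_n)$, with $\psi_0$ and all increments in $(0,\pi)$. Then $\lfloor\psi_n/\pi\rfloor$ counts the sign changes of $P^0$, and $\varphi(x)-\varphi(0)=\lim(\psi_n(0)-\psi_n(x))$.

As $x\to+\infty$, the rescaled solution in the Airy zone converges to a solution of Airy's equation. By (7) the limit is a positive multiple of $\operatorname{Ai}$. Matching with (4) gives
$$\psi_n=\int_{-1/2}^n\theta\,dt+\frac\pi4+o(1)\quad\text{uniformly in }n\ge2N.$$
For $x\to-\infty$ this applies to $(n+1)\pi-\psi_n$ and $\pi-\theta$, which yields the same formula. ∎

### Step 2: The functional, and finite changes

All matrices with $X\le1$ have uniformly bounded second moments. So each of their N-extremal measures has an atom in one fixed compact interval. Let $\alpha$ be a value of $\varphi$ on this interval; all estimates will be uniform in $\alpha$.

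Let $\Lambda$ be the inverse function of $(\varphi-\alpha)/\pi$, and put $l=\log\Lambda'$. By Lemma 1,
$$\Lambda'\asymp(1+|s|)^{\beta-1},\quad|l'|+|l''|\lesssim\frac1{1+|s|},\quad|\Lambda(s)-\Lambda(t)|\gtrsim|s-t|(\Lambda'(s)+\Lambda'(t)).\tag8$$
Let $\mu^0=\sum w_k^0\delta_{\Lambda(k)}$ be the corresponding N-extremal measure of the model. With $B^0=|E|\sin(\varphi-\alpha)$ we have $v_k:=1/(w_k^0(B^0)'(\Lambda(k))^2)=\Lambda'(k)/\pi$.

We define the *data* $(\xi,g)$ of $\mu=\sum w_k\delta_{\lambda_k}$ by
$$\lambda_k=\Lambda(k)+\Lambda'(k)\xi_k,\qquad \frac1{w_kB'(\lambda_k)^2}=v_ke^{g_k},$$
and put $Y^2=\xi_0^2+[\xi]^2+[g]^2$. Rescaling $B$ or $\mu$ adds a constant to $g$. By Lemma 1, (2) and (8), **condition (ii) is equivalent to $Y<\infty$**. Indeed, under either condition the two sequences in (ii) differ from $\xi$ and $-g$ by constants and $\ell^2$-sequences.

Let $\mathcal H$ be the Hilbert space of entire functions with orthonormal basis $(P_n^0)$, and let $\mathbf e_x$ be its normalised reproducing kernels. Then $\operatorname{tr}A=\frac1\pi\int\langle A\mathbf e_x,\mathbf e_x\rangle d\varphi$. Put $F(u)=u-1-\log u$. For positive invertible $G$ with $G-I$ Hilbert–Schmidt, define
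$$\mathcal S=\operatorname{tr}F(G^{-1})-\frac1\pi\int F(\langle G^{-1}\mathbf e_x,\mathbf e_x\rangle)\,d\varphi .$$
This is continuous in the Hilbert–Schmidt norm, and $\mathcal S\ge0$ by Jensen's inequality.

We apply this to the Gram operator, given by $\langle Gp,p\rangle=\int|p|^2d\mu$, where $\mu$ need not have mass one. If $P_n=\sum C_{nk}P_k^0$ are orthonormal for $\mu$, then $G^{-1}=C^*C$ and $\langle G^{-1}\mathbf e_x,\mathbf e_x\rangle=K/K^0$. If $G-I$ is of trace class, it follows that
$$\mathcal S=\frac1\pi\int\log\frac K{K^0}\,d\varphi+\log\det G,\qquad\det G=\prod C_{nn}^{-2}.\tag9$$

Call data *summable* if $\sum((1+|k|)|\xi_k|+|g_k|)<\infty$, with $B$ normalised as $B^0\prod\frac{z-\lambda_k}{z-\Lambda(k)}$.

**Lemma 2.** *For summable data, $G$ is invertible, $G-I$ is of trace class and depends continuously on the data, and*
$$\log\det G=-\sum_kg_k-\sum_{j\ne k}\Gamma_{jk},\qquad\Gamma_{jk}=\log\frac{\lambda_j-\lambda_k}{\Lambda(j)-\Lambda(k)}.$$

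*Proof.* By (8), $\sum|\Gamma_{jk}|<\infty$. Hence $\log(w_k/w_k^0)=-g_k-2\sum_{j\ne k}\Gamma_{jk}$ is summable.

The functions $F_j=\sqrt{v_j}B^0/(z-\Lambda(j))$ form an orthonormal basis of $\mathcal H$, and $G=S^*S$ with $S_{kj}=(-1)^k\sqrt{w_k}F_j(\lambda_k)$. For large $|k|$,
$$S_{kk}=\sqrt{w_k/w_k^0}\,\big(1+O(|\xi_k|\log|k|)\big),\qquad \frac{S_{kj}}{S_{kk}}=\frac{\pi\sqrt{v_jv_k}\,\xi_k}{\lambda_k-\Lambda(j)}\quad (j\neq k).\tag{10}$$
So the rows of $S-I$ have summable norms. If $\xi$ is finitely supported, Vandermonde's determinant gives $\log(\det S)^2=\sum\log(w_k/w_k^0)+\sum_{j\ne k}\Gamma_{jk}$. The general case follows by continuity. In particular $\det S\ne0$. ∎

Let $\mathcal F$ be the set of measures obtained from $\mu^0$ by changing finitely many $\lambda_k$ and $w_k$. Their data are summable.

**Lemma 3.** *Let $\mu$ be N-extremal for $J\in\mathcal J$.*

*(a) Changing finitely many atoms and masses, while keeping the atoms distinct and the masses positive, gives a multiple of an N-extremal measure of a matrix in $\mathcal J$. The norm $X$ is continuous along paths of such changes.*

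*(b) Suppose $Y<\infty$. Change finitely many entries of $J$, and keep the domain of the extension. Then $\xi$, and $g$ up to a constant, change by rapidly decreasing sequences which depend continuously on the entries.*

*(c) If $J$ belongs to a measure in $\mathcal F$, then $\mathcal S(J^{(m)})\to\mathcal S(J)$.*

By (b) and Lemma 2, $\mathcal S$ is defined for every finitely supported $\varepsilon$. The total mass is fixed by requiring $C_{nn}=1$ for large $n$. Returning to $P_0=1$ and writing $c_\varepsilon=2\sum\varepsilon_n$, we obtain from (9)
$$\pi\mathcal S=\int\Big(c_\varepsilon+\log\frac K{K^0}\Big)d\varphi-2\pi\sum n\varepsilon_n.\tag{11}$$

*Proof.* (a) Let $\tilde\mu=\mu+\sum c_i\delta_{y_i}$ be the new measure. Evaluation from the space of entire functions of $J$ into $L^2(\tilde\mu)$ is a finite rank perturbation of a unitary operator. It is injective by Lagrange interpolation, hence invertible. So $\tilde\mu$ is N-extremal.

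Let $\hat P_n$ be $\tilde\mu$-orthogonal with the leading coefficient of $P_n$. Then
$$\hat P_n=P_n-\sum_ic_i\hat P_n(y_i)\sum_{k<n}P_k(y_i)P_k.\tag{12}$$
The finite sections of the Gram operator are uniformly invertible, so $|\hat P_n(y_i)|\lesssim\max_j|P_n(y_j)|$. Comparing norms and second coefficients shows that $\varepsilon_n$ and $\tilde\varepsilon_n$ change by at most $n^{-\beta+o(1)}$. This is locally uniform along paths, and $\sum n^{1-2\beta+o(1)}<\infty$.

(b) Let $V$ be the perturbation, and let $\psi_k=\sqrt{w_k}P(\lambda_k)$ be the eigenvectors. All moments are finite, so $\|V\psi_k\|$ decreases rapidly. The spectral gaps tend to infinity. The Riesz projections therefore show that, for large $|k|$, both $\lambda_k$ and $\psi_k$ change by $O(\|V\psi_k\|)$. Finally, $1/(w_kB'(\lambda_k)^2)$ is a constant times the square of a boundary value of $\psi_k$ at infinity, and boundary values are continuous in the graph norm.

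(c) We first note a bound for large $|x|$. If a solution of the model recurrence satisfies $|u_m|+|u_{m+1}|\le|P_m^0|+|P^0_{m+1}|$, then
$$\sum_{n\ge m}u_n^2\lesssim h^{-2}K^0.$$
For $m\ge n_-$ this follows from (4) and the coordinates in the Airy zone. For $m<n_-$, the increments of $u_n/P_n^0$ equal $W(u,P^0)/(a_nP_n^0P^0_{n+1})$. By (7) they are $O((1+ch)^{m-n})$ for $m<n\le n_-$. So $u$ is at most $O(1/h)$ times as large as $P^0$ up to and at the entrance to the Airy zone, which gives the bound.

For $n\ge m$, let $u_n$ be the difference between the normalised polynomial of $J^{(m)}$ and $P^0_n$. It solves the model recurrence and equals $\hat P_n-P_n^0$ for $n=m,m+1$. By (12) and the Christoffel–Darboux formula, the above hypothesis holds with an extra factor $O(1/|x|)$.

Also $\sum_{n\ge m}u_n^2\to0$ locally uniformly in $x$. Since $x^{-2}h^{-2}$ is $d\varphi$-integrable at infinity, $\sum_{n\ge m}\|u_n\|_{\mathcal H}^2\to0$. The rows $n<m$ of $C$ are only multiplied by $1+O(m^{-\beta})$. Thus the matrices $C$ converge in Hilbert–Schmidt norm. ∎

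### Step 3: The functional and the spectral data

**Proposition A.** *There is $Y_0>0$ such that summable data with $Y\le Y_0$ satisfy $\mathcal S\lesssim Y^2$. If also $\xi_0=0$, then $\mathcal S\gtrsim Y^2$.*

*Proof.* By continuity we may assume that $\xi$ and $g$ are finitely supported.

*An identity.* Interpolate the values $d(k)=\Lambda'(k)\xi_k$, using on each interval $[k,k+1]$ one fixed smooth step that is flat at both ends. Put
$$\lambda(s)=\Lambda(s)+d(s)=\Lambda(s+\eta(s)),\qquad m(s,t)=\frac{d(s)-d(t)}{\Lambda(s)-\Lambda(t)},\qquad\Gamma=\log(1+m).$$
Then $\Gamma(k,k)=0$. The squared coordinates of $\mathbf e_{\Lambda(s)}$ in the basis $(F_k)$ are
$$\pi_k(s)=\frac{\sin^2(\pi s)\,\Lambda'(s)\Lambda'(k)}{\pi^2(\Lambda(s)-\Lambda(k))^2}\lesssim(1+|s-k|)^{-2},$$
and $\sum_k\pi_k=1=\int\pi_k\,ds$. From $K=B^2\sum v_ke^{g_k}(x-\lambda_k)^{-2}$ we get
$$\log\frac{K(\lambda(s))}{K^0(\Lambda(s))}=2\sum_k\Gamma(s,k)+\ell(s),\qquad\ell=\log\sum_k\pi_ke^{g_k-2\Gamma(s,k)}.$$
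Substituting $x=\lambda(s)$ in (9) gives
$$\mathcal S=\int\Big(2\sum_k\Gamma(s,k)+\ell\Big)(1+\eta')\,ds+\int\eta'\log K^0(\Lambda)\,ds-\sum g_k-\sum_{j,k}\Gamma(j,k).$$

We make three substitutions. First, write $\sum\delta_k=dt+d\sigma$, where $\sigma$ is the sawtooth function. Second, average the Hadamard products of $|E|\sin(\varphi-\alpha)$ over $\alpha$. This gives
$$\log K^0(\Lambda(s))=2\int\log\Big|\frac{\Lambda(s)-\Lambda(t)}{i-\Lambda(t)}\Big|dt-l(s)+\mathrm{const}.$$
Third, on every large square a change of variables gives
$$\iint\log|\lambda(s)-\lambda(t)|(1+\eta'(s))(1+\eta'(t))=\iint\log|\Lambda(s)-\Lambda(t)|.$$
The terms containing neither $\sigma$, $\ell$, $l$ nor $g$ then combine to $-\iint\log|\lambda(s)-\lambda(t)|\eta'(s)\eta'(t)$. Integrating by parts, we obtain
$$\begin{aligned}\mathcal S={}&\frac12\iint\frac{(\eta(s)-\eta(t))^2\lambda'(s)\lambda'(t)}{(\lambda(s)-\lambda(t))^2}\,ds\,dt+\int l'\eta-\iint\Gamma\,d\sigma\,d\sigma\\&+2\iint\Gamma\,\eta'(s)\,ds\,d\sigma(t)+\Big(\int\ell\,(1+\eta')-\sum g_k\Big).\end{aligned}\tag{13}$$

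*Expansion.* We claim that each of these five terms is the sum of a linear form in $(\xi,g)$, a quadratic form of size $O(Y^2)$, and $O(Y^3)$. Let $M$ be the Hardy–Littlewood maximal function of
$$s\mapsto\sum_{|k-s|\le3}\Big(|\xi_{k+1}-\xi_k|+\frac{|\xi_k|}{1+|k|}\Big).$$
Then $\|M\|_2+\|M\|_\infty\lesssim Y$. With $r=1+|s-t|$, (8) gives
$$|m|\lesssim M(t),\quad|m_t|\lesssim\frac{M(t)}r,\quad|m_{st}|\lesssim\frac{M(s)+M(t)}{r^2},\quad|m_{tt}|\lesssim\frac{M(t)}{r^2}+\frac{M(t)}{r(1+|t|)},$$
and symmetrically in $s$.

Write $\eta=\eta_1+\eta_2$ with $\eta_1=d/\Lambda'$. Then $\eta_1=\xi_{\lfloor s\rfloor}+O(M)$ and $\eta_1'=O(M)$. By (2) and (8),
$$\eta_2=-\tfrac12l'\eta_1^2+O\Big(\frac{|\eta_1|^3}{1+|s|}\Big),\qquad\|\eta_2\|_2+\|\eta_2'\|_2\lesssim Y^2.$$
This settles the first two terms, since replacing $\lambda$ by $\Lambda$ changes the first kernel by a factor $1+O(Y)$.

In the third term, integrate by parts once in each variable. The mixed derivative of $m^2$ is $O((M(s)^2+M(t)^2)/r^2)$. That of $\Gamma-m+m^2/2$ has the same bound with an extra factor $Y$.

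In the fourth term use $|\int u\,d\sigma|\lesssim\int|u''|$. By Young's inequality, $\int m\,d\sigma(t)$ has norm $O(Y)$ in $L^2(ds)$, and $\int(\Gamma-m)\,d\sigma(t)$ has norm $O(Y^2)$.

For the fifth term put $y_k=g_k-g_{\lfloor s\rfloor}-2\Gamma(s,k)$. Then
$$\ell=g_{\lfloor s\rfloor}+\sum\pi_ky_k+\tfrac12\sum\pi_ky_k^2-\tfrac12\Big(\sum\pi_ky_k\Big)^2+O\Big(\sum\pi_k|y_k|^3e^{3|y_k|}\Big).$$
The error has integral $O(Y^3)$ by (3). Moreover $\int\sum\pi_ky_k^2\lesssim Y^2$ and $\int\sum\pi_kg_k=\sum g_k$. Finally,
$$\int g_{\lfloor s\rfloor}\eta'=\sum g_k(\xi_{k+1}-\xi_k)+O(Y^3),$$
and the last sum is $O([g][\xi])$. This proves the claim.

*The quadratic part.* Let $\dot G$ be the derivative of $G$ at zero in the direction $(\xi,g)$. By the definition of $\mathcal S$, the total linear part vanishes, and $\mathcal S=Q+O(Y^3)$ with
$$Q=\frac12\int\big(\|\dot G\mathbf e\|^2-\langle\dot G\mathbf e,\mathbf e\rangle^2\big)ds=\frac14\int\sum_{j,k}\pi_j\pi_k(\zeta_j-\zeta_k)^2ds.$$
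Here $\mathbf e=\mathbf e_{\Lambda(s)}$ and $\zeta_j=(\dot G\mathbf e)_j/\mathbf e_j$. By (10), with $x=\Lambda(s)$,
$$\zeta_j=\dot G_{jj}+\pi\sum_{i\ne j}v_i(\xi_j-\xi_i)\Big(\frac1{\Lambda(j)-\Lambda(i)}-\frac1{x-\Lambda(i)}\Big).$$
Differentiate in $x$ and use $\sum v_i(x-\Lambda(i))^{-2}=\varphi'/\sin^2\pi s$. This yields
$$\zeta_j-\zeta_k=c_{jk}-\pi(\xi_j-\xi_k)\cot\pi s$$
with constants $c_{jk}$.

Keep only $s\in j+[\frac14,\frac34]$ and $\frac14\le\frac{1+|j|}{1+|k|}\le4$. There $\pi_j\pi_k\asymp(j-k)^{-2}$, so $Q(\xi,g)\gtrsim[\xi]^2$. For $\xi=0$ we have $\zeta_j=-g_j$, so $Q(0,g)\gtrsim[g]^2$. If $\xi_0=0$, then $Q(\xi,0)\lesssim[\xi]^2$, and the triangle inequality for $\sqrt Q$ gives $Q\gtrsim Y^2$. ∎

### Step 4: The amplitudes

In Steps 4–6, $\varepsilon$ is finitely supported and $X$ is small. Put $A_n=|E_n/E|^2$.

**Lemma 4.** *Let $0<m'-m\lesssim m\vartheta_0^2$, where $\vartheta_0\le1$ and $r:=(m\vartheta_0^3)^{-1/2}\lesssim1$. Let $I$ be an interval of length $\asymp a_m\vartheta_0^2$. Suppose that (4) holds on $[m,m']\times I$, and that $\vartheta\asymp\vartheta_0$ for $t\in[m,m']$ and $x$ in a fixed dilate of $I$. For $m<n\le m'$ put*
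$$X_I^2=\sum_{m<k\le m'}ke_k^2,\qquad Z_{mn}=\sum_{m<k\le n}s_k\,e^{-2i(p_{m+1}+\dots+p_k)}.$$
*Then $\sum_{m<k\le m'}|E_k-E_{k-1}|\lesssim X_I|E_m|$. Writing $\langle\cdot\rangle$ for the quadratic mean over $I$, we have*
$$\log\frac{A_n}{A_m}=2\operatorname{Im}\Big(Z_{mn}\frac{\bar E_m}{E_m}\Big)+\mathcal R_{mn},\qquad\langle Z_{mn}\rangle\lesssim rX_I,\quad\langle\mathcal R_{mn}\rangle\lesssim(X_I+r)rX_I.$$

*Proof.* By Cauchy–Schwarz, $\sum e_k/\vartheta_0\lesssim X_I$. With (5) this gives the first claim. It also shows that the factors $e^{-2i(p_{m+1}+\dots+p_k)}$ have bounded derivatives in the variable $x/|I|$.

In this variable, $\Theta_k-\Theta_l$ has first derivative of exact order $\vartheta_0|k-l|$, and its higher derivatives are at most of this order. Insert a smooth cutoff and integrate by parts twice:
$$\langle Z_{mn}\rangle^2\lesssim\vartheta_0^{-2}\sum e_ke_l(1+\vartheta_0|k-l|)^{-2}\lesssim r^2X_I^2.$$
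For $U_n=e^{-i(p_{m+1}+\dots+p_n)}E_n/|E_m|$, (5) gives
$$U_n-U_m=-iZ_{mn}\bar U_m+O\Big(\sum_{m<k\le n}\frac{e_k}{\vartheta_0}|U_{k-1}-U_m|\Big)+O(r^2X_I).$$
The inequalities of Minkowski and Gronwall yield $\langle U_n-U_m\rangle\lesssim rX_I$. Insert this once more, and use $A_n/A_m=|U_n|^2$. ∎

*Blocks.* For large $|x|$, let $j_0$ and $j_1$ be the least integers with $2^{j_0}\ge C_0/h$ and $2^{j_1}\ge N$. Put $m_j=2^j(\lceil N/2^j\rceil+1)$ for $j\geq j_0$. On the block $(m_j,m_{j+1}]$ we have $\vartheta\asymp\vartheta_j:=\min(1,2^{(j-j_1)/2})$. Let $X_j^2=\sum ke_k^2$ over this block, and put
$$T_j=\frac{2^j}{a_{m_j}\vartheta_j},\qquad u_j^2=\log^2\frac{A_{m_{j+1}}}{A_{m_j}}+2^{-j}\sum_{m_j<n\le m_{j+1}}\log^2\frac{A_n}{A_{m_j}}.$$
Then $T_j/T\asymp\vartheta_j$ for $j\le j_1$, and $T_j/T\asymp2^{-(\beta-1)(j-j_1)}$ for $j\ge j_1$.

For fixed $j$, the block is constant on intervals $I$ to which Lemma 4 applies. For $j\ge j_1$ this is a single interval around the origin. The lemma gives $\int_IT_ju_j^2dx\lesssim X_j^2$. For a given value of $\vartheta_j$ the blocks have bounded overlap. Hence
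$$\int\sum_{j\ge j_1}T_ju_j^2\,dx\lesssim X^2,\qquad\int T_{j_1-i}\,u_{j_1-i}^2\,dx\lesssim X^2\quad(i\ge1).\tag{14}$$
Put $A_*=A_{m_{j_1}}$ and $\gamma=\min(1,\beta-1)/100$. For small $X$, we have $(A_n/A_*)^{\pm1}\lesssim2^{\gamma|j-j_1|}$ on the $j$-th block.

**Lemma 5.** *Let $n_1=m_{j_0}$ and, with $c$ from (7),*
$$\varrho=\frac1h\sum_{k\le n_1}e_k\frac{a_k}{a(N)}(1+ch)^{k-n_1}.$$
*Then $\varrho\lesssim X$ and $\int_{N_0\le N\le2N_0}\varrho^2T\,dx\lesssim N_0^{1/3}$. There is $c_1(x)>0$ with $|\log c_1|\lesssim N^{1/3}$ such that*
$$|E_{n_1}-c_1E|\lesssim\varrho\,c_1|E|,\qquad\sum_{n\le n_1}|P_n^2-(c_1P_n^0)^2|\lesssim(h\varrho+N^{-2})\,Tc_1^2|E|^2.$$
*For fixed $\varepsilon$, $E_{n_1}/E=e^{-c_\varepsilon/2}(1+O(1/x))$.*

*Proof.* The bounds on $\varrho$ follow from the inequalities of Cauchy–Schwarz and Young, since $T\,dx\asymp dN$.

Put $1+z_n=e^{\varepsilon_{n+1}}P_{n+1}/(r_nP_n)$. The recurrence gives
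$$a_nr_nz_n=-2a_{n-1}\tilde\varepsilon_n+\frac{a_{n-1}}{r_{n-1}}\cdot\frac{z_{n-1}+1-e^{2\varepsilon_n}}{1+z_{n-1}}.$$
By (7) and induction,
$$|z_n|\lesssim\sum_{k\le n}e_k\frac{a_k}{a(N)}(1+ch)^{k-n}\lesssim Xh\qquad(n\le n_-).$$
Take $c_1=P_{n_-}/P^0_{n_-}$. For $n=n_--i\ge N/2$ we get
$$|\log(P_n/c_1P_n^0)|\lesssim\min\big(\varrho(1+ch)^i,\,Xhi\big),\qquad (P_n^0)^2\lesssim(1+ch)^{-2i}\frac{|E|^2}{a(N)h}.$$
The indices below $N/2$ contribute an exponentially small amount. Across the Airy zone, Gronwall's inequality keeps the relative error $O(\varrho)$. Summation gives the two estimates.

For fixed $\varepsilon$, $\varrho$ is exponentially small. Also $z_n=O(1/x)$ on the support of $\varepsilon$, and $z_n$ then decays geometrically for $n\le c'N$. This gives the last claim. ∎

### Step 5: Splitting the functional

Fix a small $\kappa>0$. Let $\chi=\chi_0(\vartheta/\kappa)$, where $\chi_0$ is smooth and nondecreasing, equals $0$ on $(-\infty,1]$, and equals $1$ on $[2,\infty)$. For large $t$, $\chi$ is nondecreasing in $t$. For $n\ge n_*(\kappa)$ put
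$$\omega_n(x)=\int_{n-1/2}^{n+1/2}\partial_t(\chi\tau)\,dt\ \ge0,$$
and put $\omega_n=0$ otherwise. Then $\omega_n\lesssim1/(a_n\vartheta)$ uniformly in $\kappa$. The function $\omega_n$ is supported in $|x|\lesssim a_n$, and $\omega_n^{(r)}=O_\kappa(a_n^{-1-r})$.

Let $x_*$ be large, depending on $\kappa$, and let $N_*=N(x_*)$. For $|x|\ge x_*$ we have $\sum\omega_n=T$, and $\omega_n=0$ for $n\le n_1$. The symbol $\int'$ denotes integration over $|x|\ge x_*$. There we define
$$\bar A=\frac1T\sum\omega_nA_n,\qquad D=\frac1{T|E|^2}\sum_n\big(P_n^2-\omega_n|E_n|^2\big),$$
so that
$$K/K^0=(T/\varphi')(\bar A+D).\tag{15}$$

We write "lin" for any linear functional of $\varepsilon$. We write $o(1)$ for any quantity which, for fixed $\kappa$ and $x_*$, is bounded on a small ball $X\le X_0$ and tends to $0$ when $\varepsilon\to0$ coordinatewise in this ball.

We shall use the Helffer–Sjöstrand formula in the following form. Suppose that $\omega$ is supported in $|x|\lesssim a$ and $\omega^{(r)}=O(a^{-1-r})$ for all $r$. Then there is a complex measure $\tilde\omega$ on $\mathbb C^+$, supported within distance $ca$ of $\operatorname{supp}\omega$, such that
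$$\int\omega\Phi\,dx=\int\Phi\,d\tilde\omega,\qquad\int\Big(\frac a{\operatorname{Im}z}\Big)^4d|\tilde\omega|\lesssim1,\tag{16}$$
for all $\Phi$ that are analytic there and continuous up to $\mathbb R$.

*The spread of the amplitudes.* Put $F_1(y)=y^2e^{|y|}$ and $\mathcal V=T^{-1}\sum\omega_nF_1(\log(A_n/A_*))$. For small $|y'|$ we have $F_1(y+y')\le2^\gamma F_1(y)+Cy'^2$. Iterating this over the blocks gives $T\mathcal V\lesssim\sum_{\vartheta_j\gtrsim\kappa}T_ju_j^2$. By (14),
$$|\bar A/A_*-1|^2\lesssim\mathcal V\lesssim X^2,\qquad\int'T\mathcal V\,dx\lesssim X^2\log\frac1\kappa.\tag{17}$$
In particular,
$$\mathcal G:=\int'\sum\omega_nF(A_n/\bar A)\,dx=\int'\Big(T\log\bar A-\sum\omega_n\log A_n\Big)dx\le\int'T\mathcal V\,dx.\tag{18}$$

*The size of $D$.* For $u\in\mathbb C$ and $l\geq n_1$, let $\mathfrak B_l(u)=\sum_{n>l}\big((\operatorname{Im}u\bar f_n)^2-\omega_n|u|^2\big)$. By (4), and summation by parts in $\sum f_n^2$,
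$$\mathfrak B_l(u)=-\big((1-\chi)\tau\big)(l+\tfrac12)\,|u|^2+O\big(|u|^2/(a_l\vartheta^2)\big),$$
where the error is a real quadratic form. Moreover,
$$\sum_{n>l}(P_n^2-\omega_n|E_n|^2)=\mathfrak B_l(E_l)+\sum_{n>l}\big(\mathfrak B_{n-1}(E_n)-\mathfrak B_{n-1}(E_{n-1})\big).\tag{19}$$

Take $l=n_1$. By Lemma 1,
$$\sum_{n\le n_1}(P_n^0)^2+\mathfrak B_{n_1}(E)=K^0-T|E|^2=O(N^{-2}T|E|^2),$$
and Lemma 5 controls the change of this expression under the perturbation. In the last sum of (19), apply Abel summation on each block to the part containing $(1-\chi)\tau$. Apply the first claim of Lemma 4 to the rest. We obtain
$$\frac{|D|}{A_*}\lesssim\sum_{\vartheta_j\lesssim\kappa}\vartheta_j^{1-2\gamma}u_j+N^\gamma\Big(\sum_{j\le j_1}\frac{X_j}{N\vartheta_j^2}+h\varrho+\frac1N\Big).$$
So $|D|/\bar A\le\frac12$. On a dyadic range of $N$, the bracket has squared norm $O(N^{-1/3})$ in $L^2(T\,dx)$. With (14) this gives
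$$\Big(\int'T\,(D/\bar A)^2dx\Big)^{1/2}\lesssim\kappa^{1/3}X+N_*^{-1/10}.\tag{20}$$

*The mean of $D$.* We claim that
$$\int'TD/\bar A\,dx=\mathrm{lin}+O(\kappa^{1/4}X^2)+O_\kappa(N_*^{-1/10})+o(1).\tag{21}$$
Let $\psi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. For powers of two $m$, put
$$\psi_m(x)=\psi(C|x|/m^\beta),\qquad\Psi_m(n,x)=\psi(n/m)\psi_m(x),$$
with $C$ so large that $N\le m/8$ on the support. Define
$$D_m=\frac1{|E_m|^2}\sum_n(\Psi_m-\Psi_{m/2})\big(P_n^2-\omega_n|E_n|^2\big).$$
We use those $m\gtrsim N_*$ for which $\psi_m$ does not vanish identically on $|x|\ge x_*$. Averaging (19) over $l\asymp m$ gives
$$D_m=(\psi_m-\psi_{m/2})\,TD/A_m+O(1/a_m),\tag{22}$$
and $D_m$ is supported in $|x|\lesssim a_m$. Furthermore,
$$\int'T(D/\bar A-D^0)\,dx=\sum_m\int'(D_mA_m/\bar A-D_m^0)\,dx.$$
Indeed, the $m$-th partial sum differs from the integral cut off by $\psi_m$ only by the integral of a difference of tails (19). This integral tends to $0$ by the last claim of Lemma 5. Also $\int'T|D^0|=O(1/N_*)$ by Lemma 1.

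We next remove the factors $A_m/\bar A$. We have
$$|A_m/\bar A-1|\lesssim(m/N)^\gamma\Big(\sqrt{\mathcal V}+\sum_{j\ge j_1,\ 2^j\le m}u_j\Big).$$
Apply Cauchy–Schwarz with (14), (17) and (20). The first term of (22) contributes $O((\kappa^{1/3}X+N_*^{-1/10})X\sqrt{\log(1/\kappa)})$ in total. The second contributes $O_\kappa(m^{-1/2})$ for each $m$. Extending the integrals to $\mathbb R$ costs $o(1)$.

It remains to show that $\int(D_m-D_m^0)\,dx=\mathrm{lin}+O_\kappa(1/m)$. By (6) and the remark after (4), up to $O_\kappa(1/m)$,
$$\int D_m\,dx=\operatorname{Im}\int\operatorname{tr}\big(\mathcal C(x)R^{(m)}(x)\big)dx.$$
Here $\mathcal C$ is a finite tridiagonal matrix with $\mathcal C^{(r)}=O_\kappa(a_m^{-r})$. It depends on $\varepsilon$ only through local factors $e^{\varepsilon_n}$ with $n\asymp m$.

Apply (16), and differentiate twice along $s\mapsto s\varepsilon$. Use $\|R^{(m)}\|\le1/\operatorname{Im}z$ and Hölder's inequality for Schatten norms. The second derivative is $O_\kappa(\sum_{k\le m}e_k^2a_k/a_m)=O_\kappa(1/m)$. This proves (21).

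*Result.* Lemmas 4 and 5 give $|\log(K/K^0)|\lesssim N^{1/3}$. So Lemma 1 allows us to replace $\varphi'$ by $T$ in (11) and (15). With (18), (20) and (21),
$$\pi\mathcal S=\mathrm{lin}+\mathcal L+\mathcal G+O(\kappa^{1/4}X^2)+O_\kappa(N_*^{-1/10})+o(1),\tag{23}$$
where
$$\mathcal L=\sum_n\int_{\mathbb R}\omega_n(c_\varepsilon+\log A_n)\,dx.$$

### Step 6: The functional and the Jacobi parameters

**Proposition B.** *There are $X_0\in(0,1)$ and $c,C>0$ with the following property. Along every sequence of finitely supported $\varepsilon$ with $X\le X_0$ which tends to $0$ coordinatewise,*
$$cX^2-o(1)\le\mathcal S\le CX^2+o(1).$$

*Proof.* Put $\mathbf v_k=\sqrt{k+1}\,(\varepsilon_k,\tilde\varepsilon_k)$ and
$$\hat{\mathbf v}(\theta)=\sum\sqrt{k+1}\,(\varepsilon_ke^{i\theta}+\tilde\varepsilon_k)e^{-2ik\theta},\qquad\text{so that}\quad\int_0^\pi|\hat{\mathbf v}|^2d\theta=\pi X^2.$$
We shall twice use the following consequence of Schur's test. Suppose that a form in $\varepsilon$ has a $2\times2$ kernel $H_{kl}$ such that, uniformly in $\varepsilon$,
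$$|H_{kl}|\lesssim\frac{\sqrt{(k+1)(l+1)}}{(1+|k-l|)^2},\qquad \frac{H_{k,k+j}}k\to H_j\quad(k\to\infty).\tag{24}$$
Then the form equals $\sum\langle H_{l-k}\mathbf v_k,\mathbf v_l\rangle+o(1)$.

*The term $\mathcal L$.* Insert the determinant formula (6), apply (16), and expand along $s\mapsto s\varepsilon$. The third derivative of the $n$-th summand is $O_\kappa(\sum_{k\le n}e_k^3a_k/a_n)$. Its sum over $n$ is $O_\kappa(\sum(k+1)e_k^3)=o(1)$.

For $k,l\le n$ and $|z|\lesssim a_n$, the Combes–Thomas estimate gives
$$|R^0_{kl}(z)|\lesssim(\operatorname{Im}z)^{-1}e^{-c|k-l|\operatorname{Im}z/a_n}.$$
Hence, for $k\le l\le n$, the $n$-th summand contributes $O_\kappa((a_k/a_n)(1+l-k)^{-2})$ to the kernel of the quadratic part. This gives the bound in (24). It also shows that the indices $n>k/\delta$ contribute $O_\kappa(\delta^{\beta-1}k)$.

Now rescale $n$ by $k$ and $z$ by $k^\beta$. Near the site $k$, the rescaled resolvent entries converge to those of the two-sided matrix $J^1$ with constant parameters $x_0,y_*$. Indeed, every limit point is an $\ell^2$-solution of the limiting equation. By dominated convergence the limit in (24) exists, and the limiting form is
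$$\int_1^\infty dt\int\partial_t(\chi\tau)\cdot2\operatorname{Re}\Phi(x+i0)\,dx.\tag{25}$$
Here $\chi$, $\tau$ and $\Delta$ refer to $a=x_0t^\beta$ and $b=y_*t^\beta$. The function $\Phi$ is the quadratic part of the logarithm of the perturbation determinant of $J^1$, for the perturbation with coordinates $\mathbf v$.

This $\Phi$ is analytic off the band $[y_*-2x_0,y_*+2x_0]$, real on the rest of the axis, and $O(1/z)$ at infinity. At the endpoints it has at most simple poles plus integrable singularities, so its boundary values can be paired with Hölder functions. Inside the band, unitarity of the scattering matrix and (5) give $2\operatorname{Re}\Phi=|\hat{\mathbf v}(\theta)|^2/\vartheta^2$.

Write $\partial_t(\chi\tau)=\Delta^{-1/2}1_{\Delta>0}-\partial_t((1-\chi)\tau)$. For $t>1$, the interval $\{\Delta(t,\cdot)>0\}$ contains the band. Cauchy's theorem therefore gives $\int_{\Delta>0}\Delta^{-1/2}\operatorname{Re}\Phi\,dx=0$. Only the boundary term at $t=1$ survives in (25), since the one at large $t$ is $O(t^{1-\beta})$. As $|dx|=2x_0\vartheta\,d\theta$, and $\tau\asymp\vartheta$ near the endpoints,
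$$\mathcal L=\mathrm{lin}+\int_0^\pi w_1|\hat{\mathbf v}|^2d\theta+o(1),\qquad w_1\asymp1-\chi,\tag{26}$$
with constants independent of $\kappa$.

*The term $\mathcal G$.* Fix a nonnegative, nonzero $\psi_1\in C_c^\infty(0,1)$. For $n>m>n_*$ put
$$k_{mn}(x)=\frac{\chi(m-1,x)}{m\,a_m\vartheta^3}\,\psi_1\Big(\frac{n-m}{m\vartheta^2}\Big),\qquad\vartheta=\vartheta(m,x).$$
Then $\sum_nk_{mn}\lesssim\omega_m$ and $\sum_mk_{mn}\lesssim\omega_n$, uniformly in $\kappa$. On the support of $k_{mn}$ we have $|\log(A_n/A_m)|\le1$, so $F(A_m/\bar A)+F(A_n/\bar A)\gtrsim\log^2(A_n/A_m)$.

Apply Lemma 4 with $m'=2m$, $\vartheta_0=1$, and constants depending on $\kappa$. The range $|x|<x_*$ contributes $o(1)$. Therefore, with a constant independent of $\kappa$,
$$\mathcal G+o(1)\gtrsim\sum_{m,n}\int k_{mn}\Big(|Z_{mn}|^2-\operatorname{Re}\big((Z_{mn}\bar E_m/E_m)^2\big)-\mathcal R_{mn}^2\Big)dx.$$
By Lemma 4, the third term contributes $O_\kappa(X^4)+o(1)$.

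For the second term, (4) gives
$$e^{-2i\Theta_m}\frac{\bar E_m}{E_m}=\frac{r-e^{i\theta}}{r-e^{-i\theta}}+O_\kappa(1/m),\qquad r=e^{\varepsilon_{m+1}}\frac{P_{m+1}}{P_m}.$$
Since $r$ maps $\mathbb C^+$ into itself, this fraction is analytic and bounded in a strip of height $c_\kappa a_m$ over the support. There $|e^{-i(\Theta_k-\Theta_m)}|\le e^{-c(k-m)\operatorname{Im}z/a_m}$. By (16), the $(k,l)$-term of the square has integral $O_\kappa(m^{-1}e_ke_l(k+l-2m)^{-4})$. The total is $O_\kappa(\sum e_k^2)=o(1)$.

The first term equals
$$\sum_{k,l}\int\Big(\sum_{m<k,l\le n}k_{mn}\Big)s_k\bar s_l\,e^{-2i\sum_{l<j\le k}p_j}\,dx,$$
with the usual sign convention when $k<l$. Integration by parts gives the bound in (24). For fixed $k-l$, the exponential tends to $1$ uniformly. The bracket is asymptotic to $(k\vartheta/a_k)$ times a nonnegative function of $\theta$. Where $\chi\geq\frac12$, this function is bounded below independently of $\kappa$, because $\asymp(k\vartheta^2)^2$ pairs $(m,n)$ each contribute $\asymp1/(ka_k\vartheta^3)$. Hence
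$$\mathcal G\ge c\int_{\chi\ge1/2}|\hat{\mathbf v}|^2d\theta-O_\kappa(X^4)-o(1).\tag{27}$$

*Combination.* By (17), (18), (26) and (27), the quantity $\mathcal L+\mathcal G-\mathrm{lin}$ lies between $cX^2-O_\kappa(X^4)-o(1)$ and $O_\kappa(X^2)+o(1)$, with $c$ independent of $\kappa$. Choose $\kappa$ so small that the term $O(\kappa^{1/4}X^2)$ in (23) is absorbed. Then choose $X_0$ so that $O_\kappa(X^4)$ is absorbed.

Since $\mathcal S\ge0$, the total linear functional in (23) is bounded below on the ball. It is therefore bounded, and hence $o(1)$. Pass to the limit along the sequence, and then let $x_*\to\infty$. ∎

### Step 7: Conclusion

We may assume $Y_0$ so small that all data with $Y\le Y_0$ define increasing sequences $(\lambda_k)$.

**Lemma 6.** *Let $\mu_i$ be N-extremal probability measures of matrices with $X\le X_0$. Suppose that their data, normalised by $g_0=0$, satisfy $Y\le Y_0$ and converge pointwise. Then the matrices converge entrywise to some $J$ with $X\le X_0$. The limit data belong to an N-extremal measure of $J$.*

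*Proof.* By (2), $|\lambda_k|\gtrsim|k|^\beta$ for large $|k|$, uniformly in $i$. So the canonical products and the ratios $w_k/w_0$ converge. Each moment is bounded uniformly in $i$. Hence $\mu_i$ converges, together with all its moments, to a probability measure $\mu$ with the limit data.

By Step 1 the kernels $K$ converge locally uniformly, so $\mu(\{\lambda_0\})=1/K(\lambda_0)$. The only solution of the moment problem with this maximal mass is the N-extremal one through $\lambda_0$; see [1, Chapter 3]. ∎

*Proof of (ii)⇒(i).* There is $Y_1\in(0,Y_0)$ such that no measure in $\mathcal F$ has $Y\le Y_1$ and $X=X_0$. Otherwise, take a sequence with $X=X_0$ and $Y\to0$. Then $\varepsilon\to0$ coordinatewise by Lemma 6, and $\mathcal S\to0$ by Proposition A. By Lemma 3(c), suitable truncations have $X\ge X_0/2$ and $\mathcal S\to0$. This contradicts Proposition B.

Let $(\xi,g)$ be finitely supported with $Y\le Y_1/2$. Along the path $(s\xi,sg)$, $0\le s\le1$, we have $\log(w_k/w_k^0)=O(|k|^{-\beta})$ uniformly. Replace $w_k$ by $w_k^0$ for $|k|>k_0$, with $k_0$ large. This gives a path in $\mathcal F$ which starts at $\mu^0$ and has $Y\le Y_1$. By Lemma 3(a), $X<X_0$ along it.

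Let $k_0\to\infty$, and use the density of finitely supported data. Lemma 6 shows that all data with $Y<Y_1/2$ belong to N-extremal measures of matrices in $\mathcal J$.

Now let $Y<\infty$. By density, we can make $|\xi_0|+[\xi]$ arbitrarily small by moving finitely many $\lambda_k$. If the masses are kept, $g$ changes by a constant plus $O(|k|^{-\beta})$. We can then make $[g]$ arbitrarily small by changing finitely many masses. Lemma 3(a) undoes these changes. This proves (i), as well as the summability of the masses.

*Proof of (i)⇒(ii).* By Propositions A and B there is $X_1\in(0,X_0)$ such that, for any admissible $\alpha$, no finitely supported $\varepsilon$ with $X\le X_1$ has data with $\xi_0=0$ and $Y=Y_0$.

Let $\mu$ be N-extremal for a matrix with $X\le X_1/2$. Choose an atom $\lambda_0$ in the compact interval of Step 2, and put $\alpha=\varphi(\lambda_0)$. For large $m$, $s\in[0,1]$ and $t\in[-1,1]$, consider the following perturbation. It equals $s\varepsilon$ for $n\le m$, equals $(0,t/(n\log n))$ for $m<n\le m'$, and vanishes for $n>m'$. Its norm is at most $X_1$, whatever $m'$ is.

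By (6), the continuous branch of $\arg(E_{m'}/E)(\lambda_0)$ is strictly increasing in $t$. For $n>m$, the increment of $\arg E_n$ is $2a_{n-1}\tilde\varepsilon_nP_n^2/|E_n|^2+O(e_n^2)$. Moreover $P_n^2+P_{n+1}^2\gtrsim|E_n|^2/a_n$, and $\sum1/(n\log n)$ diverges. So for large $m'$ there is a continuous function $t(s)$, with $t(0)=0$, along which this argument vanishes.

Along the resulting path $\lambda_0$ remains the eigenvalue with index $0$, that is, $\xi_0=0$. By Lemma 3(b), $Y$ is continuous and starts at $0$. Hence $Y<Y_0$ at $s=1$.

Let $m\to\infty$, and pass to a subsequence along which the data converge pointwise. By Lemma 6, the limit data belong to the N-extremal measure of $J$ through $\lambda_0$, which is $\mu$. Thus $Y\le Y_0$.

An arbitrary $J\in\mathcal J$ differs in finitely many entries from a matrix with $X\le X_1/2$. Lemma 3(b) completes the proof. ∎

## 3 Proof of Theorem 2

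The characterisation of the spectra follows from Theorem 1, because the second sequence in (ii) may be chosen constant.

By (2) and the density of finitely supported sequences, every $u\in H^{1/2}$ satisfies $u_k=o(\sqrt{\log|k|})$. Applied to $u_k=\nu(\lambda_k)-k$, this gives the formula for $n^\pm$.

Substitute $t=r^{1/\beta}t'$ in the definition of $\nu$. By dominated convergence, $\pi r^{-1/\beta}(\nu(r)-\nu(-r))$ tends to the area of
$$\{(t',\theta)\in(0,\infty)\times(0,\pi):\ t'^\beta|y_*+2x_0\cos\theta|<1\}.$$
This area is the stated integral.

Finally, let $\gamma(r)\to0$, and put $\gamma_k=\sup_{r\ge k}|\gamma(r)|+(\log k)^{-1/4}$. By the Fourier description of $[u]$, the functional $u\mapsto u_k-u_0$ has norm $\asymp\sqrt{\log k}$. The uniform boundedness principle therefore provides $u\in H^{1/2}$ with
$$\limsup_{k\to\infty}\frac{|u_k|}{\gamma_k\sqrt{\log k}}=\infty.$$
After scaling $u$, the sequence $k+u_k$ is strictly increasing. So $\lambda_k=\nu^{-1}(k+u_k)$ is the spectrum of an extension of a matrix in $\mathcal J$. For this spectrum $n^+(\lambda_k)-\nu(\lambda_k)=-u_k+O(1)$, and the remainder is not $O(\gamma(r)\sqrt{\log r})$. ∎
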